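\documentclass[notitlepage,12pt]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{Proposition}{Proposition}[section]
\newtheorem{Theorem}[Proposition]{Theorem}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\W{{\mathcal W}}
\def\V{{\mathcal V}}
\def\R{{\bf R}}
\def\Z{{\bf Z}}
\def\x{{\bf x}}
\def\z{{\bf z}}
\def\e{{\bf e}}
\def\dist{\mathop{\rm dist}}
\def\Pf{\noindent{\bf Proof.}\ }
\def\qed{\hfill$\Box$\medskip}
\newcommand{\vev}[1]{\langle #1\rangle}

\title{Mass gap and confinement of flux lines in local quantum field theory}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
According to 't Hooft, a gauge theory without massless particles confines either electric or magnetic flux. We derive this alternative, as a bound on the energy of closed flux lines, from locality, the spectral condition, a mass gap $m$ and the existence of a local momentum density. If two unitary operators are localized on linked rings of size $L$ and commute up to a phase different from one, at least one of them creates an energy $(1-o(1))\,m^2L/(\log mL)^9$ or more. The rings may have a thickness proportional to $L$ and the operators may be dressed arbitrarily. The bound follows from a dichotomy: a closed flux line is either screened or has an energy which is linear in its size, up to the logarithmic factor. In the abelian case, the mass gap and the Bianchi identity imply the same bound for magnetic flux, a model independent form of the Meissner effect.
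\end{abstract}

\section{Introduction}

Confinement and the Higgs mechanism are usually discussed in the temporal gauge, where Gauss' law suggests a description in terms of flux lines. L\"offelholz, Morchio and Strocchi \cite{LMS} showed that in a positive realization of this gauge only the exponentials of the gauge dependent fields exist, and that the momentum and the relativistic spectral condition are not available on the gauge dependent states. The general methods of quantum field theory therefore apply to the gauge invariant exponentials. These are the Wilson loops, which create closed lines of electric flux, and the 't Hooft loops, which create magnetic flux. When the two loops are linked they obey
\begin{equation}\label{tH}
W_1W_2=\zeta\,W_2W_1 ,
\end{equation}
with $\zeta=e^{2\pi i/n}$ for the gauge group $SU(n)$.

't Hooft \cite{tH} argued that, in the absence of massless particles, eq.(\ref{tH}) forces one of the two fluxes to form strings of positive tension. Together with the analogy with superconductors \cite{NM}, this is the basis of the accepted classification of massive phases \cite{DW,NTU}, and it connects the Yang--Mills mass gap problem \cite{JW} with confinement. Our purpose is to derive it from general principles.

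The gap easily implies that the two loops cannot both have large expectation values (Proposition 2.1). The difficulty is to pass from there to a tension, since the energy of an unscreened flux line might grow very slowly with its size, or not at all. The arguments in the physical literature exclude this by supposing that only perimeter and area laws occur, or that the theory is topological at large distances. Such properties are not automatic. In the gapped lattice model of Ref.~\cite{Haah}, for example, isolated excitations cannot be moved by local operators and the energy barriers are logarithmic.

The rigorous results known to us concern lattice models and use more than the gap. The criteria of Ref.~\cite{MP} require information on vortex free energies. Chatterjee \cite{Ch} derives the area law from exponential decay under arbitrary boundary conditions, a property which fails in deconfined massive phases. Sahay et al.~\cite{Sa} show, under additional assumptions, that certain loop correlations are incompatible with a gap on a two dimensional torus. In the continuum, Casini, Huerta, Mag\'an and Pontello \cite{CHMP} have described the loops intrinsically, as the operators which violate Haag duality for rings, and have related the entropic order parameters of dual loops. We shall use their description.

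Our hypotheses are locality, the relativistic spectral condition, a gap $m$ above the vacuum and the existence of a momentum density with polynomial energy bounds. No phase space or duality condition is used, and other vacuum representations may exist. We prove that a flux operator of size $L$ either creates an energy at least
\begin{equation}\label{EL}
E(L)=\frac{m^2L}{(\log mL)^9},
\end{equation}
or can be dressed with local observables so that its expectation value is larger than any perimeter law allows (Theorem 4.2). Two operators satisfying eq.(\ref{tH}) cannot both be of the second kind, and this gives 't Hooft's alternative (Theorem 4.3). For an abelian field obeying the Bianchi identity, magnetic flux is always of the first kind (Theorem 4.4). This is a magnetic counterpart of Swieca's theorem on the screening of the electric charge \cite{Sw}.

The proof has two parts. In Section 3 we apply to a state of energy below $E(L)$ a maximal family of detectors. Each detector which responds reveals much more energy than it can transfer, so that few of them respond, and the resulting state consists of clusters separated by empty planes. In Section 4 the clusters are carried away, one at a time, by local unitary operators built from the momentum density. Detectors and their relation with the energy go back to Ref.~\cite{AH}, the use of time averages to obtain densities which annihilate a gapped vacuum is standard \cite{HK}, and the local implementation of translations on one particle states is an idea of Buchholz and Fredenhagen \cite{BF}. The new points are the energy bound of Proposition 3.2, the localization procedure of Proposition 3.3 and the transport of clusters of large energy.

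The bound falls short of a strictly positive tension by the logarithms in eq.(\ref{EL}), and we do not prove an area law for expectation values. The existence of Yang--Mills theory with a gap is not addressed; the results apply to any theory with the properties listed in the next section.

\section{Algebraic structure of the flux operators}

We work in the vacuum representation of the observables. For $K\subset\R^3$ we denote by $K^{+s}$ the open $s$-neighbourhood of $K$, with $K^{+0}=K$. The open ball of radius $R$ around the origin is $B_R$, and a {\em contraction} is an operator of norm at most one. We assume:

\medskip\noindent
A) {\em Spectrum.} The translations $U(t,\x)=e^{i(tH-\x\cdot{\bf P})}$ are strongly continuous and $H\ge|{\bf P}|$. There is an invariant unit vector $\Omega$, and $H\ge m>0$ on its orthogonal complement. We write $\vev{A}=(\Omega,A\Omega)$ and $\alpha_y(A)=U(y)AU(y)^*$, $y\in\R^4$, abbreviated to $\alpha_t$ and $\alpha_\x$ for time and space translations.

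\medskip\noindent
B) {\em Locality.} To each open ball $B\subset\R^3$ corresponds a von Neumann algebra $\A(B)$, the observables of the double cone with base $B$. These algebras increase with $B$, commute for disjoint balls, and satisfy $\alpha_{(t,\x)}\A(B)\subset\A(B^{+|t|}+\x)$. For an open set $G$, $\A(G)$ is the von Neumann algebra generated by the $\A(B)$, $B\subset G$.

\medskip
A bounded operator $A$ is {\em smooth} if $t\mapsto\alpha_t(A)$ is $C^\infty$ in norm; it then preserves $\D=\bigcap_jD(H^j)$. By a {\em field operator} we mean a symmetric operator $q:\D\to\D$, with $\vev q=0$, whose closure is affiliated with $\A(B_1)$ and which satisfies, for some $p$,
\begin{equation}\label{Hb}
\|(1+H)^jq\,\xi\|\le C_j\|(1+H)^{j+p}\xi\|,\qquad \xi\in\D,\quad j=0,1,\dots
\end{equation}

\noindent
C) {\em Momentum density.} There are field operators $q_1,q_2,q_3$ such that, for every ball $B$ and every smooth $A\in\A(B)$,
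\begin{equation}\label{mom}
[P_i,A]=\int d^3x\,[\alpha_\x(q_i),A]\qquad\mbox{on }\D .
\end{equation}

These are the usual properties of $q_i=T^{0i}(f)$, $\int f=1$, for an energy momentum tensor which obeys polynomial energy bounds and is affiliated with the local algebras \cite{FH}.

A Wilson or 't Hooft loop smeared over a ring is an observable of any ball containing the ring. It commutes with the local observables outside the ring, although it need not be generated by those inside \cite{CHMP}. Accordingly, for a compact set $K\subset B_1$, we define the {\em flux operators} of shape $K$ and size $L$ by
\begin{equation}
\W_L(K)=\{W\in\A(B_L)\cap\A(\R^3\setminus LK)'\,:\ \|W\|\le1\}.
\end{equation}
We call $W\in\W_L(K)$ {\em heavy} if
\begin{equation}\label{heavy}
\|\,1(H\le E(L))\,W\Omega\|\le e^{-E(L)/m},
\end{equation}
where $1(\cdot)$ denotes a spectral projection. A heavy unitary operator creates a mean energy at least $(1-e^{-2E(L)/m})E(L)$.

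An {\em outlet} for $K$ is a connected open set $G\supset K$ which contains a half space $\{\x\cdot\e>a\}$, with $\e$ one of the six unit vectors $\pm\e_\nu$ along the axes. Two disjoint solid tori $K_1,K_2\subset B_1$, tubular neighbourhoods of smooth closed curves, have outlets at a positive distance from each other, whether or not they are linked. It suffices to enlarge them slightly and to join them by disjoint thin tubes to $\{x_1>2\}$ and $\{x_1<-2\}$.

We recall the cluster theorem \cite{Fr}: if $A,A'$ are contractions and $[A,\alpha_t(A')]=0$ for $|t|\le\tau$, then $|\vev{AA'}-\vev A\vev{A'}|\le e^{-m\tau}$. Its version with a phase is the elementary part of 't Hooft's argument.

\begin{Proposition}
Let $A,A'$ be contractions and $|\zeta|=1$. If $A\,\alpha_t(A')=\zeta\,\alpha_t(A')A$ for $|t|\le\tau$, then
\begin{equation}\label{tw}
|1-\zeta|\,|\vev A\vev{A'}|\le4e^{-m\tau/2}.
\end{equation}
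\end{Proposition}
\Pf The function $\vev{A\alpha_t(A')}-\zeta\vev{\alpha_t(A')A}$ is bounded by $2$ and vanishes for $|t|\le\tau$. Its average with a centered Gaussian of variance $\tau/m$ is therefore at most $2e^{-m\tau/2}$. By the gap, the same average differs from $(1-\zeta)\vev A\vev{A'}$ by at most $2e^{-m\tau/2}$. \qed

\section{Low energy states}

In this section only A) and B) are assumed, and $q_1,q_2,q_3$ are arbitrary field operators. In all proofs we put $m=1$, take $L$ large and use the scales
\begin{equation}\label{scales}
\ell=\log L,\qquad \lambda=e^{-\ell^2},\qquad \beta=\ell^5,\qquad r=8\ell^6,\qquad E=L/\ell^9 .
\end{equation}
Constants may depend on the $q_i$ and on the fixed geometrical data, but not on $L$, on the flux operator or on points of space time. A quantity is {\em negligible} if its norm is at most $C_jL^{-j}$ for every $j$, and $\approx$ means equality up to a negligible term. In particular $\lambda\approx0$.

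\subsection{Time averages and detectors}

We need two averaging functions. Fourier transforms are $\hat f(\omega)=\int f(t)e^{i\omega t}dt$. The first function is
$$g(t)=\chi(t/r)\,g^a(t),\qquad g^a(t)=c_L\exp(-\cosh(t/\beta)).$$
Here $0\le\chi\le1$ is a fixed smooth function, equal to $1$ on $[-\frac14,\frac14]$ and supported in $[-\frac12,\frac12]$, and $c_L$ is fixed by $\int g=1$. The function $g^a$ is entire. Since $\cosh(r/4\beta)\ge L^2/2$ and ${\rm Re}\cosh(u+iv)\ge\cos1\,\cosh u$ for $|v|\le1$,
\begin{equation}\label{g}
\|g-g^a\|_1\le e^{-2L},\qquad \int|g^a(t+is)|\,dt\le C_0\quad(|s|\le\beta).
\end{equation}
Hence $|\hat g^a(\omega)|\le C_0e^{-\beta|\omega|}$. Each derivative of $g$ has $L^1$ norm bounded uniformly in $L$.

The second function is defined by $\hat k(\omega)=\exp(-\lambda\cosh(2\ell^2\omega))$. It satisfies
\begin{equation}\label{k}
|\hat k(\omega)|\le e^{-L}\ \ (|\omega|\ge1),\qquad |k(t)|\le Ce^{-|t|/(2\ell^2)},\qquad \|g-k*g\|_1\approx0 .
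\end{equation}
The first bound is immediate, and the second follows by shifting the contour to $|{\rm Im}\,\omega|=1/(2\ell^2)$. For the third, $1-\hat k\le\lambda\cosh(2\ell^2\omega)$ and the decay of $\hat g^a$ give $\|g^a-k*g^a\|_\infty\le C\lambda$. With eq.(\ref{g}) this controls the integral over $|t|\le L$, and the rest is negligible by the second bound. Note also that $\int k=e^{-\lambda}\approx1$.

Fix a smooth $g_1\ge0$ supported in $B_1$, with integral one, and put
$$\tilde A=\int dt\,d^3x\;g(t)\,g_1(\x)\,\alpha_{(t,\x)}(A).$$
If $A\in\A(B_1)$, then $\tilde A$ is smooth and belongs to $\A(B_r)$. For a field operator $q$ we write $\tilde q(\x)=\alpha_\x(\tilde q)$; it commutes on $\D$ with the smooth elements of $\A(B_r+\x)'$.

A vector $\xi$, depending on $L$, is {\em tempered} (of order $a$) if $\|(1+H)^j\xi\|\le C_jL^{aj}$ for all $j$. By eq.(\ref{Hb}) and Schwarz' inequality,
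\begin{equation}\label{int}
\xi\ \mbox{tempered},\quad\xi\approx0\qquad\Longrightarrow\qquad\tilde q(\x)\,\xi\approx0 .
\end{equation}

On tempered vectors a field operator can be replaced by a bounded one. Let $\bar q$ be its closure and $\Pi=1(|\bar q|\le\Lambda)$, $\Lambda\ge1$. Let $q^\Lambda$ be the self-adjoint part of $\bar q\,\Pi$, with its vacuum expectation subtracted. Then $q^\Lambda\in\A(B_1)$ and $\|q^\Lambda\|\le2\Lambda$. On $\D$ one has $|\bar q|^2=q^2$ and $(\bar q\,\Pi)^*=\Pi q$, so that
$$\|(q-\bar q\,\Pi)\xi\|\le\Lambda^{1-2j}\|q^{2j}\xi\|,\qquad \|(q-(\bar q\,\Pi)^*)\xi\|\le\Lambda^{-2j}\|q^{2j+1}\xi\| .$$
Applying eq.(\ref{Hb}), also to $\xi=\Omega$, and taking $j$ arbitrarily large, we obtain
\begin{equation}\label{trunc}
\alpha_y(q-q^\Lambda)\,\xi\approx0\qquad\mbox{for $\xi$ tempered of order $a$ and }\Lambda=L^{ap+1}.
\end{equation}

The {\em detectors} are the self-adjoint contractions
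$$D_i=(2\Lambda_0)^{-1}\,\widetilde{q_i^{\Lambda_0}},\qquad D_i(\x)=\alpha_\x(D_i)\in\A(B_r+\x),\qquad\Lambda_0=L^{p+1}.$$
They have vanishing vacuum expectation. The gap and eq.(\ref{g}) give
\begin{equation}\label{D}
\|D_i\Omega\|\le Ce^{-\beta},\qquad\|\alpha_y(D_i)-D_i\|\le C|y|,
\end{equation}
where $|y|$ is the euclidean norm in $\R^4$.

A vector $\varphi$ is {\em admissible} if it is tempered and
\begin{equation}\label{adm}
\varphi=A\Omega/\|A\Omega\|,\qquad\|A\Omega\|\ge e^{-L/\ell^3},
\end{equation}
for a smooth contraction $A\in\A(B_{CL})$. It is {\em silent} on a set if $\tilde q_i(\x)\varphi\approx0$, $i=1,2,3$, uniformly for $\x$ in that set.

\begin{Proposition}
Let $\varphi$ be admissible, $R\subset B_{CL}$ measurable and $Q_i(R)=\int_R\tilde q_i(\x)\,d^3x$.
\newline i) If $[\alpha_t(Q_i(R)),A]$ is independent of $t$ for $|t|\le cL$, then
$$Q_i(R)\varphi\approx[Q_i(R),A]\,\Omega/\|A\Omega\| .$$
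ii) If eq.(\ref{mom}) holds and $\varphi$ is silent outside $R$, then $P_i\varphi\approx Q_i(R)\varphi$.
\end{Proposition}
\Pf i). Put $Q=Q_i(R)$, $Q^\flat=\int_{|t|\le cL}k(t)\alpha_t(Q)dt$ and $\gamma=\int_{|t|\le cL}k\approx1$. Then
$$Q^\flat A\Omega=\gamma\,[Q,A]\Omega+AQ^\flat\Omega .$$
Since $Q\Omega\perp\Omega$, the first two bounds (\ref{k}) give $\|Q^\flat\Omega\|\le e^{-c'L/\ell^2}$, which remains negligible after division by $\|A\Omega\|$. The third bound and eq.(\ref{Hb}) give $Q^\flat\varphi\approx Q\varphi$. Since $\|Q\varphi\|$ is polynomially bounded, the factor $\gamma$ can be dropped.

ii). For $C'$ large, eq.(\ref{mom}) and locality give $[\alpha_t(Q_i(B_{C'L})),A]=[P_i,A]$ for $|t|\le L$. By i), $P_i\varphi\approx Q_i(B_{C'L})\varphi$, and the complement of $R$ contributes a negligible term. \qed

\subsection{Energy of detected excitations}

A finite set $X\subset B_{2L}$ is {\em sparse} if its points are at least $3r$ apart and $X=X_1\cup X_2\cup X_3$, where the $\nu$-th coordinates of the points of $X_\nu$ are at least $3r$ apart. Subsets of sparse sets are sparse, and
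\begin{equation}\label{sparse}
|X\cap(B_s+\x)|\le2s/r+3,\qquad\mbox{in particular}\quad|X|\le L/\ell^6 .
\end{equation}

An excitation confined to a region of size $r$ is expected to have an energy of order $1/r$ at least, in any theory. The next Proposition gives the much larger value $c/\ell^2$. It exploits the exponential accuracy in eq.(\ref{D}) by taking the logarithm of a detector.

\begin{Proposition}
Let $\varphi$ be admissible and $X$ sparse. Suppose that for each $\x\in X$ there is an $i$ with $\|1(|D_i(\x)|\le\lambda^2)\varphi\|\le\lambda$. Then
\begin{equation}\label{count}
|X|\le C\ell^2\,(\varphi,H\varphi).
\end{equation}
\end{Proposition}
\Pf 1. {\em The logarithmic detector.} Let $\kappa=\beta/r$ and $w(y)=(e^{-\kappa|y|}-e^{-\beta})_+$, a function supported in $|y|\le r$. Let $\varepsilon$ be $e^{-\beta}$ times the volume of this four dimensional ball, and define
$$S=\varepsilon+\frac13\sum_i\int d^4y\,w(y)\,\alpha_y(D_i^2),\qquad Y=\log(S/\varepsilon)\ge0 .$$
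Both belong to $\A(B_{5r/2})$ and are $C^1$ in norm under translations. Let $\partial$ denote the derivative of $\alpha_y$ along a unit vector of $\R^4$. Since $|\nabla w|\le\kappa(w+e^{-\beta})$ on the support of $w$, and $D_i^2\le1$, we have $\pm\partial S\le\kappa S$. Thus $T=S^{-1/2}(\partial S)S^{-1/2}$ has norm at most $\kappa$. The derivative of the logarithm is (see e.g.~\cite{SBT})
$$\partial Y=\int_0^\infty\!(S+s)^{-1}(\partial S)(S+s)^{-1}ds=\int\sigma(\tau)\,e^{i\tau Y}Te^{-i\tau Y}d\tau,$$
with $\sigma(\tau)=\pi/(2\cosh^2\pi\tau)$. The second equality follows from $\hat\sigma(u)=(u/2)/\sinh(u/2)$ when $S$ has finite spectrum, and by norm approximation in general. The commutator with $Y$ acts on the integrand as $-i\,d/d\tau$. Since $\int\sigma=1$ and $\int|\sigma'|=\pi$,
\begin{equation}\label{dc}
\|\partial Y\|\le\kappa,\qquad\|[Y,\partial Y]\|\le\pi\kappa .
\end{equation}

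2. {\em Its expectation near $X$.} Put $u(\x)=(\varphi,\alpha_\x(Y)\varphi)-\vev Y$. By the cluster theorem $u$ decreases exponentially at infinity, and by eq.(\ref{D})
$$\vev Y\le\vev S/\varepsilon-1\le Ce^{-\beta}.$$
The second bound (\ref{D}) gives $\alpha_y(D_i)^2\ge\frac12D_i^2-C|y|^2$. Keeping in $S$ only the region $|y|\le c\,\varepsilon^{1/6}$, with $c$ small, we get
$$S/\varepsilon\ge\tfrac12+c'\varepsilon^{-1/3}D_i^2 .$$
The logarithm is operator monotone, and $\log(c'\varepsilon^{-1/3}\lambda^4)=\beta/3-O(\ell^2)$. The hypothesis therefore implies $u\ge\beta/4$ on $X$. Since $|\nabla u|\le\kappa$,
\begin{equation}\label{ulow}
u\ge\beta/8\qquad\mbox{on }X^{+r/8}.
\end{equation}

3. {\em Gradient bound.} Let $H'$ be one of the operators $H$, $H-P_\nu$, so that $0\le H'\le2H$, and write $\dot A=i[H',A]$. If $\Xi$ is bounded, self-adjoint and $C^1$ under translations, $e^{is\Xi}$ preserves the domain of $H'$. The function $f(s)=(e^{is\Xi}\varphi,H'e^{is\Xi}\varphi)$ is non negative, with $f'(0)=(\varphi,\dot\Xi\varphi)$ and $|f''|\le\|[\Xi,\dot\Xi]\|$. This gives the familiar double commutator inequality
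$$(\varphi,\dot\Xi\varphi)^2\le4\,(\varphi,H\varphi)\,\|[\Xi,\dot\Xi]\| .$$
Take $\Xi=\sum_\z c_\z\alpha_\z(Y)$, with $\z$ in a finite subset of $\x+7r\Z^3$ and $c_\z=(\varphi,\alpha_\z(\dot Y)\varphi)$. By locality and eq.(\ref{dc}), $\|[\Xi,\dot\Xi]\|\le C\kappa\sum c_\z^2$, and therefore $\sum c_\z^2\le C\kappa(\varphi,H\varphi)$. We let the subset increase to the whole lattice and integrate over $\x$ in a cell. The derivative $\partial_\nu u$ is the difference of the functions $c_\z$ belonging to $H-P_\nu$ and to $H$, so that
\begin{equation}\label{grad}
\int|\nabla u|^2d^3x\le Cr^3\kappa\,(\varphi,H\varphi).
\end{equation}

4. {\em Capacity.} Let $\mu$ be the sum of the uniform probability measures on the balls $B_{r/8}+\x$, $\x\in X$, and let $v$ be its Coulomb potential. By eq.(\ref{sparse}), the sum of the inverse distances from one point of $X$ to the others is at most $C\ell/r$. Hence $\int|\nabla v|^2\le C|X|\ell/r$, and by eqs.(\ref{ulow}), (\ref{grad})
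$$(\beta|X|/8)^2\le\Big(\int u\,d\mu\Big)^2=\Big(\int\nabla u\cdot\nabla v\Big)^2\le Cr^2\kappa\,\ell\,|X|\,(\varphi,H\varphi).$$
Since $r^2\kappa/\beta^2=8\ell$, eq.(\ref{count}) follows. \qed

\subsection{Localization of the excitations}

A {\em configuration} is a sparse set $X$ with an index $i(\x)$ for each of its points. We put $D_X=\prod_{\x\in X}D_{i(\x)}(\x)$; the factors commute.

\begin{Proposition}
Let $0<\delta<1$, and suppose that $W\in\W_L(K)$ is not heavy. For $L$ large there are a configuration $X$, within distance $\delta L$ of $LK$, and $\omega\in[0,E]$ such that, with
\begin{equation}\label{A}
W_\omega=\int g(t)\,e^{-i\omega t}\,\alpha_t(W)\,dt,\qquad A=D_XW_\omega,
\end{equation}
i) the vector $\varphi=A\Omega/\|A\Omega\|$ is admissible;
\newline ii) $r|X|\le CL/\ell$;
\newline iii) $\varphi$ is silent outside $(LK)^{+2\delta L}$, and at all points $\x$ for which there is a $\nu$ with $|x_\nu-z_\nu|\ge3r$ for every $\z\in X$.
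\end{Proposition}
\Pf One has $\psi\equiv W_\omega\Omega=\hat g(H-\omega)W\Omega$, and $|\hat g|\ge1/2$ on $[-1/r,1/r]$. Divide $[0,E]$ into at most $Er+1$ intervals of length at most $1/r$. Since $W$ is not heavy, we can choose $\omega$ so that $\|\psi\|\ge e^{-2E}$.

Among the configurations within distance $\delta L$ of $LK$, including the empty one, let $X$ maximize $\lambda^{-|X|}\|D_X\psi\|$. The maximum exists by compactness. For every other such configuration $X'$,
\begin{equation}\label{max}
\|D_{X'}\psi\|\le\lambda^{|X'|-|X|}\,\|A\Omega\| .
\end{equation}

i). Put $N=|X|$ and note that $N\ell^2\le L/\ell^4=\beta E$. Taking $X'=\emptyset$ gives
$$\|A\Omega\|\ge\lambda^Ne^{-2E}\ge e^{-2\beta E}\ge e^{-L/\ell^3}.$$
Let $A^a$ be obtained from $A$ by replacing $g$ with $g^a$ in each of its $N+1$ factors. By eq.(\ref{g}), $\|A-A^a\|\le e^{-L}$, and $\alpha_t(A^a)$ continues analytically to $|{\rm Im}\,t|\le\beta$, with norm at most $C_0^{N+1}e^{\beta E}\le e^{2\beta E}$. Thus $\|e^{\beta H}A^a\Omega\|\le e^{2\beta E}$, and
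\begin{equation}\label{tail}
\|1(H>s)\varphi\|\le e^{\beta(4E-s)}+e^{-L/2}.
\end{equation}
By Leibniz' rule, $\|H^{2j}\varphi\|$ is at most $e^{2\beta E}$ times a polynomial in $L$. Together with eq.(\ref{tail}) and Schwarz' inequality, this gives $H^j1(H>L)\varphi\approx0$. Hence $\varphi$ is tempered of order one. Using eq.(\ref{tail}) at $s=5E$, we also get $(\varphi,H\varphi)\le6E$.

ii). Let $\x\in X$. By eq.(\ref{max}) with $\x$ removed, $\varphi=D_{i(\x)}(\x)\varphi'$ with $\|\varphi'\|\le\lambda^{-1}$. The hypothesis of Proposition 3.2 is therefore satisfied, and $N\le C\ell^2E=CL/\ell^7$.

iii). By eq.(\ref{trunc}) with $a=1$, it is enough to show that $D\varphi\approx0$ for $D=D_i(\x)$. If $\dist(\x,LK)\le\delta L$, the point $\x$ can be added to $X_\nu$, and eq.(\ref{max}) gives $\|D\varphi\|\le\lambda$.

In all the remaining cases $\dist(\x,LK)>\delta L$ and $\dist(\x,X)\ge3r$. Put $D^\flat=\int_{|t|\le\delta L/2}k(t)\alpha_t(D)dt$. By eq.(\ref{k}), $D^\flat\approx D$ in norm and $\|D^\flat\Omega\|\le e^{-cL/\ell^2}$, so that
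$$D\varphi\approx[D^\flat,A]\,\Omega/\|A\Omega\| .$$
For $|t|\le\delta L/2$, $\alpha_t(D)$ commutes with $W_\omega$, and with all the factors of $D_X$ except those in the set $X_t$ of points at distance less than $|t|+2r$ from $\x$. This set is empty for $|t|\le r$, and otherwise has at most $9|t|/r$ elements, by eq.(\ref{sparse}). By eq.(\ref{max}),
$$\|[\alpha_t(D),A]\Omega\|=\|[\alpha_t(D),D_{X_t}]\,D_{X\setminus X_t}\psi\|\le2\lambda^{-9|t|/r}\|A\Omega\| .$$
Up to a negligible term, $\|D\varphi\|$ is thus bounded by
$$C\int_{|t|>r}\exp\Big(-\frac{|t|}{2\ell^2}+\frac{9\ell^2|t|}{r}\Big)dt,$$
which is negligible since $r=8\ell^6$. \qed

By ii) and iii), $\varphi$ is silent on almost all the planes orthogonal to the axes: those which are excluded fill a fraction $O(1/\ell)$ of the length $L$.

\section{Screening and confinement}

\subsection{Transport of clusters}

In this subsection and the next we assume A), B), C), and the $q_i$ are the momentum densities. We first show that a cluster surrounded by a silent layer can be moved over distances much larger than the width of the layer.

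\begin{Proposition}
Let $\varphi$ be admissible and silent outside $R_1\cup R_2$, with $R_1,R_2\subset B_{CL}$ compact. Let $\e=\pm\e_\nu$, let $n\le CL$ be a positive integer, and suppose that $R=\bigcup_{0\le s\le n}(R_1+s\e)$ is at distance at least $10r$ from $R_2$. Then there is a smooth unitary $\V\in\A(R^{+2r})$ such that
\newline i) $\V\varphi$ is admissible, and silent at the points at distance larger than $3r$ from $(R_1+n\e)\cup R_2$;
\newline ii) if $R_2=\emptyset$, then $\V\varphi\approx U(n\e)\varphi$.
\end{Proposition}
\Pf Let $\varphi$ be tempered of order $a$, and put $\Lambda=L^{ap+1}$ and $b=\pm q_\nu^\Lambda$, with the sign of $\e$. Define
$$Q^{(j)}=\int_{R_j^{+2}}\alpha_\x(\tilde b)\,d^3x,\qquad V_j=e^{-iQ^{(j)}}\in\A(R_j^{+2r}),\qquad j=1,2 .$$
For $0\le s\le1$ the set $R_j^{+2}-s\e$ contains $R_j$. Proposition 3.1 ii) and eq.(\ref{trunc}) then give
$$(\e\cdot{\bf P}-Q^{(1)}-Q^{(2)})\,U(s\e)\varphi\approx0 .$$
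Integrating the derivative of $e^{is(Q^{(1)}+Q^{(2)})}U(s\e)\varphi$, and using $[Q^{(1)},Q^{(2)}]=0$, we obtain
\begin{equation}\label{split}
V_1\varphi\approx V_2^*\,U(\e)\varphi .
\end{equation}

Let $\V_0=1$, $\V_j=\alpha_{(j-1)\e}(V_1)\cdots\alpha_\e(V_1)V_1$, $\varphi_j=\V_j\varphi$ and $\V=\V_n$. By Duhamel's formula and Leibniz' rule, the $l$-th time derivatives of $V_2$ and of the $\V_j$, $j\le n$, have norm at most $C_l(\Lambda L^4)^l$. All the vectors below are therefore tempered, uniformly in $j$, and $\varphi_n$ is admissible.

The product $\V_{j+1}$ can be factorized in two ways, as $\alpha_{j\e}(V_1)\V_j$ and as $\alpha_\e(\V_j)V_1$. Since $\alpha_\e(\V_j)$ commutes with $V_2$, eq.(\ref{split}) gives
\begin{equation}\label{two}
\varphi_{j+1}=\alpha_{j\e}(V_1)\,\varphi_j,\qquad\varphi_{j+1}\approx V_2^*\,U(\e)\,\varphi_j .
\end{equation}
The error in the second relation has the same norm as that in eq.(\ref{split}), for every $j$. If $R_2=\emptyset$ then $V_2=1$, and ii) follows by adding $n$ such errors.

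For i), put $s_j(\x)=\|\tilde q_i(\x)\varphi_j\|$. By eqs.(\ref{two}), (\ref{int}) and locality there is a negligible $\eta$, independent of $j$ and $\x$, such that $s_0\le\eta$ outside $R_1\cup R_2$ and
\begin{align*}
s_{j+1}(\x)&=s_j(\x)&&\mbox{if }\dist(\x,R_1+j\e)>3r,\\
s_{j+1}(\x)&\le s_j(\x-\e)+\eta&&\mbox{if }\dist(\x,R_2)>3r .
\end{align*}
By induction, $s_j(\x)\le(j+1)\eta$ whenever $\x$ is at distance larger than $3r$ from $(R_1+j\e)\cup R_2$. Indeed, if $\dist(\x,R_2)>3r+1$, the inductive step is given by the second relation. Otherwise $\x$ is at distance at least $7r-1$ from $R$, and it is given by the first. Since $(n+1)\eta\approx0$, i) follows. \qed

\subsection{Electric and magnetic confinement}

We can now exclude any behaviour intermediate between screening and almost linear growth of the energy.

\begin{Theorem}
Let $K\subset B_1$ be compact and $G$ an outlet for $K$. There is an $L_0$ such that, for $L\ge L_0$, every $W\in\W_L(K)$ has at least one of the following properties:
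\newline i) $W$ is heavy;
\newline ii) $W$ is screened, i.e. there is a contraction $Z\in\A(LG)$ with
\begin{equation}\label{scr}
|\vev{ZW}|\ge\exp\big(-mL/(\log mL)^2\big).
\end{equation}
\end{Theorem}
\Pf Let $\{\x\cdot\e>a\}\subset G$. Choose a compact connected set $\Gamma\subset G$ containing $K$ and a point with $\x\cdot\e>a+1$, and $0<\delta<1/10$ such that $\Gamma^{+10\delta}\subset G$. Suppose that $W$ is not heavy, and let $X$, $A$, $\varphi$ be given by Proposition 3.3.

1. {\em The clusters.} Divide space into closed cubes by the planes $x_\nu\in s+h\Z$, $\nu=1,2,3$, where $h$ is the integer part of $\delta L$. Let ${\mathcal C}$ be the family of cubes which meet the connected open set $(L\Gamma)^{+2\delta L}$. It is connected through common faces, lies in $(L\Gamma)^{+4\delta L}$, and has at most $n_0$ elements, with $n_0$ independent of $L$ and $s$.

Put $\rho=(6n_0^2+5)\,r$. The offsets $s\in[0,h)$ for which a plane comes within $\rho+3r$ of a point of $X$ have measure at most $6|X|(\rho+3r)\le CL/\ell<h$. We choose $s$ outside this set. By Proposition 3.3 iii), $\varphi$ is then silent outside a union of {\em clusters}, each of which is a cube of ${\mathcal C}$ with a layer of width $\rho$ removed along its faces.

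2. {\em Their removal.} Call root a cube of ${\mathcal C}$ which is farthest in the direction $\e$, and attach to it a straight row of $n_0$ new cubes in that direction. The row lies in $\{\x\cdot\e>(a+1)L\}$. Take a cluster which is nearest to the root, in the graph distance of ${\mathcal C}$. A shortest path from it to the root meets no other cluster. Move it along this path, and then along the row to the last free place. Repeat until all the clusters are in the row.

This takes at most $2n_0^2$ moves, each from a cube to an adjacent empty one, and we perform each of them by Proposition 4.1 with $n=h$. A move enlarges the clusters by $3r$. By the choice of $\rho$ they always stay at distance at least $5r$ from the faces of their cubes, so that the required separation holds at every move. Since the number of moves is bounded, we end with an admissible vector
$$\varphi'=A'\Omega/\|A\Omega\|,\qquad A'=\V'D_XW_\omega,$$
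where $\V'$ is the product of the unitary operators used. It is silent outside the row.

3. {\em The dressing.} Choose an integer $n\le CL$ so large that $\alpha_{n\e}(A')$ belongs to the algebra of a ball contained in $\{\x\cdot\e>(a+1)L\}$. Proposition 4.1 ii), with $R_1$ the row, gives a unitary $\V$ such that $\V\varphi'\approx U(n\e)\varphi'$. Hence
$$|\vev{Z_0W_\omega}|\ge\tfrac12\|A\Omega\|^2\ge\tfrac12e^{-2L/\ell^3},\qquad Z_0=\alpha_{n\e}(A')^*\,\V\,\V'D_X .$$
Every factor of the contraction $Z_0$ is generated by observables in balls at distance at least $\delta L$ from the complement of $LG$. By eq.(\ref{A}) there is a $t$, $|t|\le r/2$, with $|\vev{Z_0\alpha_t(W)}|\ge|\vev{Z_0W_\omega}|$. Then $Z=\alpha_{-t}(Z_0)$ belongs to $\A(LG)$ and satisfies eq.(\ref{scr}). \qed

\begin{Theorem}
Let $K_1,K_2\subset B_1$ be compact sets with outlets $G_1,G_2$ at distance $d>0$, for example two linked solid tori, and let $|\zeta|=1$, $\zeta\ne1$. There is an $L_0$ with the following property. If $L\ge L_0$, $W_j\in\W_L(K_j)$ and
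\begin{equation}\label{link}
W_1\,\alpha_t(W_2)=\zeta\,\alpha_t(W_2)\,W_1\qquad\mbox{for }|t|\le dL/2,
\end{equation}
then
\newline i) at least one of $W_1,W_2$ is heavy; in particular, if they are unitary,
\begin{equation}\label{main}
\max_{j=1,2}\,(W_j\Omega,HW_j\Omega)\ge\big(1-e^{-2E(L)/m}\big)\,\frac{m^2L}{(\log mL)^9}\,;
\end{equation}
ii) if $|\vev{Z_2W_2}|\ge e^{-mdL/5}$ for some contraction $Z_2\in\A(LG_2)$, then $W_1$ is heavy.
\end{Theorem}
\Pf ii). If $W_1$ is not heavy, Theorem 4.2 gives a contraction $Z_1\in\A(LG_1)$ with $|\vev{Z_1W_1}|\ge e^{-L/\ell^2}$. For $|t|\le dL/2$, $\alpha_t(Z_2)$ commutes with $Z_1$ and $W_1$, and $\alpha_t(W_2)$ commutes with $Z_1$. Thus $Z_1W_1$ and $Z_2W_2$ also satisfy eq.(\ref{link}), and Proposition 2.1 gives
$$|1-\zeta|\,e^{-L/\ell^2}e^{-dL/5}\le4e^{-dL/4},$$
which is false for $L$ large.

i). If $W_2$ is not heavy, it satisfies the hypothesis of ii), by Theorem 4.2. \qed

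Eq.(\ref{link}) is 't Hooft's commutation relation for loops which are spacelike separated. It is preserved when a loop is multiplied by observables localized in its ring. Since $L_0$ does not depend on the operators, for each large $L$ either all the dressed Wilson loops on $LK_1$ are heavy, or all the dressed 't Hooft loops on $LK_2$ are. The hypotheses are symmetric, so they cannot decide which case occurs, and we have not shown that the case is the same for all $L$. Part ii) decides it when the 't Hooft loop has a perimeter law with a small coefficient: the condensation of magnetic flux then implies the confinement of electric flux.

For the gauge group $SU(n)$ the loops are labelled by pairs $(a,b)\in\Z_n\times\Z_n$, and $\zeta=\exp(2\pi i(a_1b_2-b_1a_2)/n)$ for linking number one. Suppose that a rotation symmetry exchanges the two rings and preserves the labels. The classes which contain an operator that is not heavy then have trivial mutual phases, and generate a subgroup of order at most $n$. At least $n^2-n$ of the $n^2$ classes are therefore confined, as predicted in Refs.~\cite{tH,DW}.

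The gap cannot be dispensed with. In the free electromagnetic theory, take the Weyl operators $e^{iA(f)}$ and $e^{iE(g)}$ of Ref.~\cite{LMS}, with ${\rm div}f=0$ and with $f$ and ${\rm curl}\,g$ supported in linked rings. They satisfy eq.(\ref{link}) with a phase which is invariant under dilations, while the energies they create decrease like $1/L$.

\subsection{The abelian Higgs phase}

In the abelian case the magnetic flux is the integral of a local field, and neither C) nor a second loop operator is needed. Let $q=F_{12}(f)$, $\int f=1$, be a field operator. Let $\Sigma$ be a disc in the plane $x_3=0$ whose boundary does not meet $K$, and put
$$\Phi_L=\int_{L\Sigma\times[0,1]}\alpha_\x(q)\,d^3x .$$
By the Bianchi identity the surface can be deformed with its boundary fixed, so that $\Phi_L$ commutes with the observables of any double cone which is spacelike to the (smeared) boundary. Thus, for $a>0$ small and $L$ large,
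\begin{equation}\label{bia}
[\alpha_y(\Phi_L),\A(B)]=0\qquad\mbox{for }|y|\le aL\mbox{ and all balls }B\subset(LK)^{+aL}.
\end{equation}
We say that $W\in\W_L(K)$ {\em creates the flux} $\phi$ if
\begin{equation}\label{flux}
[\alpha_y(\Phi_L),W]=\phi\,W\qquad\mbox{for }|y|\le aL .
\end{equation}
Both relations are meant as forms on $\D$.

\begin{Theorem}
Assume A), B) and eq.(\ref{bia}), and let $\phi\ne0$. For $L$ large, every $W\in\W_L(K)$ which creates the flux $\phi$ is heavy.
\end{Theorem}
\Pf Suppose that $W$ is not heavy, and apply Proposition 3.3 with $q_i=q$ and $\delta=\min(a,1)/4$. By ii) there is an $s\in[0,\delta L]$ such that $[s,s+1]$ is at distance at least $3r$ from the third coordinates of the points of $X$. Let $Q$ be the integral of $\tilde q(\x)$ over $L\Sigma\times[s,s+1]$. By iii), $Q\varphi\approx0$. On the other hand, eqs.(\ref{bia}), (\ref{flux}) give $[\alpha_t(Q),A]=\phi A$ for $|t|\le\delta L$. By Proposition 3.1 i), $Q\varphi\approx\phi\,\varphi$, a contradiction. \qed

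Swieca's theorem \cite{Sw} states that in a massive theory the inhomogeneous Maxwell equations force the electric charge of the particles to vanish. Theorem 4.4 shows that the homogeneous equations force magnetic flux to carry an energy almost proportional to its length, however widely it is spread. Both features of the Higgs phase thus follow from the gap, with no reference to a charged order parameter.

\begin{thebibliography}{99}
\bibitem{LMS} J. L\"offelholz, G. Morchio and F. Strocchi, {\em Mathematical structure of the temporal gauge in quantum electrodynamics}, J. Math. Phys. {\bf 44}, 5095 (2003).
\bibitem{tH} G. 't Hooft, Nucl. Phys. B {\bf 138}, 1 (1978); Nucl. Phys. B {\bf 153}, 141 (1979).
\bibitem{NM} Y. Nambu, Phys. Rev. D {\bf 10}, 4262 (1974); S. Mandelstam, Phys. Rep. {\bf 23}, 245 (1976).
\bibitem{DW} R. Donagi and E. Witten, Nucl. Phys. B {\bf 460}, 299 (1996), Section 4.1.
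\bibitem{NTU} M. Nguyen, Y. Tanizaki and M. \"Unsal, {\em Study of gapped phases of 4d gauge theories using temporal gauging of the $\Z_N$ 1-form symmetry}, arXiv:2306.02485.
\bibitem{JW} A. Jaffe and E. Witten, {\em Quantum Yang--Mills theory}, in The Millennium Prize Problems, Clay Mathematics Institute (2006).
\bibitem{Haah} J. Haah, Phys. Rev. A {\bf 83}, 042330 (2011); S. Bravyi and J. Haah, Phys. Rev. Lett. {\bf 107}, 150504 (2011).
\bibitem{MP} G. Mack and V. B. Petkova, Ann. Phys. {\bf 123}, 442 (1979); E. T. Tomboulis and L. G. Yaffe, Commun. Math. Phys. {\bf 100}, 313 (1985).
\bibitem{Ch} S. Chatterjee, {\em A probabilistic mechanism for quark confinement}, Commun. Math. Phys. {\bf 385}, 1007 (2021).
\bibitem{Sa} R. Sahay, C. von Keyserlingk, R. Verresen and C. Zhang, {\em Enforced gaplessness from states with exponentially decaying correlations}, arXiv:2503.01977.
\bibitem{CHMP} H. Casini, M. Huerta, J. M. Mag\'an and D. Pontello, {\em Entropic order parameters for the phases of QFT}, JHEP {\bf 04}, 277 (2021).
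\bibitem{Sw} J. A. Swieca, Phys. Rev. D {\bf 13}, 312 (1976); D. Buchholz and K. Fredenhagen, Nucl. Phys. B {\bf 154}, 226 (1979).
\bibitem{AH} H. Araki and R. Haag, Commun. Math. Phys. {\bf 4}, 77 (1967); D. Buchholz, Commun. Math. Phys. {\bf 129}, 631 (1990).
\bibitem{HK} M. B. Hastings, Phys. Rev. B {\bf 69}, 104431 (2004); A. Kitaev, Ann. Phys. {\bf 321}, 2 (2006), Appendix D.
\bibitem{BF} D. Buchholz and K. Fredenhagen, Commun. Math. Phys. {\bf 84}, 1 (1982).
\bibitem{FH} K. Fredenhagen and J. Hertel, Commun. Math. Phys. {\bf 80}, 555 (1981); W. Driessler, S. J. Summers and E. H. Wichmann, Commun. Math. Phys. {\bf 105}, 49 (1986).
\bibitem{Fr} K. Fredenhagen, {\em A remark on the cluster theorem}, Commun. Math. Phys. {\bf 97}, 461 (1985).
\bibitem{SBT} D. Sutter, M. Berta and M. Tomamichel, Commun. Math. Phys. {\bf 352}, 37 (2017).
\end{thebibliography}

\end{document}
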